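# Collective strong coupling in a lossy optical cavity at finite probe power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the collective Rabi doublet of $N$ weakly coupled atoms persists in the exact quantum steady state at photon numbers proportional to $N$. At fixed collective coupling $G$, the intracavity field differs from a coherent state by a number of photons that is bounded independently of $N$. The atoms may have arbitrary positions. For one mode and large $G$, the bound holds at every detuning and up to the onset of bistability. The splitting is then asymptotically $2G-\frac{8}{3\sqrt3}(\kappa+\gamma)P$, where $P<1$ is the probe power in units of its critical value. For a multimode cavity the bound holds below an explicit power, and at every power if the collective cooperativity is below 4.

## 1. Introduction

An atom in an optical resonator exchanges excitation with a cavity mode at a rate $g$. This exchange competes with the decay of the field at a rate $\kappa$ and of the atomic dipole at a rate $\gamma$. When $g\ll\kappa,\gamma$, strong coupling requires many atoms. Atoms with couplings $g_j$ have the collective coupling and cooperativity [1]

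$$G=\Big(\sum_j g_j^2\Big)^{1/2}\propto\sqrt N,\qquad C=\frac{G^2}{2\kappa\gamma}.$$

Wickenbrock, Phoonthong and Renzoni [2] reached $C=186$ with about $10^5$ atoms in a nearly confocal cavity and observed the $\sqrt N$ law of the normal mode splitting. Later experiments resolved the transverse modes [3] and tested the law with individually trapped atoms [4].

The spectra of Ref. [2] were fitted with linear response, and the analytic multimode theory of Ref. [3] allows one excitation. Yet the transmitted power of 2 nW quoted as an upper value in Ref. [2] corresponds to about $10^3$ intracavity photons. At such powers one normally factorizes atom–field correlations and obtains the Maxwell–Bloch equations. These predict absorptive bistability for $C>4$ [5], and Rabi peaks that shift and become bistable, as Gripp et al. observed [6]. Quantum fluctuations are then treated by linearizing about a stationary solution [7].

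The factorization has been justified rigorously for finite times, by Hepp and Lieb for laser models [8] and by Carollo and Lesanovsky for open multimode Dicke models [9]; see Ref. [10] for recent related work. The error bound of Ref. [9] grows exponentially with time, and it treats couplings that take finitely many values. It therefore does not determine a stationary transmission spectrum.

In this work we obtain an error bound that is uniform in time and in $N$, for arbitrary couplings. We use it to derive the doublet from the full master equation, up to the critical power. The classical state equation and its thresholds are known [5, 6]. To our knowledge, the new results are the global stability of that solution up to those thresholds and the proof that the quantum steady state follows it. The work is theoretical throughout.

## 2. Theoretical setup

We consider $N$ two-level atoms at fixed positions and $M$ standing-wave modes, with a real $N\times M$ coupling matrix $g\neq0$. In the frame of the probe,

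$$H=a^\dagger\Theta a-\Delta\sum_j\sigma_j^\dagger\sigma_j+i\sum_m(\eta_ma_m^\dagger-\bar\eta_ma_m)+i\sum_{j,m}g_{jm}(a_m\sigma_j^\dagger-a_m^\dagger\sigma_j),$$

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_m2\kappa_m\mathcal D[a_m]\rho+2\gamma\sum_j\mathcal D[\sigma_j]\rho. \tag{1}$$

Here $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, $\Delta=\omega_P-\omega_A$, and $\eta$ is the probe amplitude. The Hermitian matrix $\Theta$ is arbitrary, so it can describe aberrations and deviations from confocality.

We set $\kappa=\min_m\kappa_m$ and $\mu=\min(\kappa,\gamma)>0$. Let $G$ and $G_{\min}$ be the maximum and minimum of $\|g\alpha\|$ over unit vectors $\alpha$, and let $g_0$ be the largest norm of a row of $g$. We fix a rate

$$\Lambda\ge g_0\max\big(\sqrt N,|\eta|/\mu\big),\qquad \bar R=\Lambda/g_0 .$$

A constant is called *uniform* if it depends only on $\kappa,\gamma,M,G,\Lambda$ and the parameters $\varepsilon,B$ of Theorem 1. The letter $K$ denotes such constants. They stay fixed when $N\to\infty$ with $g_0\propto N^{-1/2}$ and $|\eta|^2\propto N$.

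The Maxwell–Bloch equations for the field $\alpha$, coherences $s_j$ and excited populations $n_j$ are

$$\dot\alpha=-\Gamma\alpha+\eta-g^Ts,\qquad \dot s_j=-(\gamma-i\Delta)s_j+E_j(1-2n_j),\qquad \dot n_j=-2\gamma n_j+2\,\mathrm{Re}(\bar E_js_j), \tag{2}$$

with $E=g\alpha$ and $\Gamma=\mathrm{diag}(\kappa_m)+i\Theta$.

The Bloch vector $r_j=(s_j,\frac12-n_j)\in\mathbb C\times\mathbb R=\mathbb R^3$ has length at most $\frac12$. The field rotates it through the antisymmetric matrix

$$\mathcal J(E)(s,r_z)=2\big(Er_z,-\mathrm{Re}(\bar Es)\big),\qquad \|\mathcal J(E)\|=2|E|.$$

We write $\mathbf x=(\alpha,r_1,\dots,r_N)$ and use the Euclidean norm. If two solutions differ by $(\beta,w)$, antisymmetry gives

$$\tfrac12\tfrac{d}{dt}\big(|\beta|^2+\|w\|^2\big)\le2G|\beta|\,\|w\|\le G\big(|\beta|^2+\|w\|^2\big). \tag{3}$$

By a *product state* we mean a coherent field times a product of atomic states, with $\langle\hat{\mathcal N}\rangle\le\bar R^2$, where $\hat{\mathcal N}=\sum a_m^\dagger a_m+\sum\sigma_j^\dagger\sigma_j$. The ground state is an example. Stationary states are assumed to have finite photon-number moments.

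**Lemma 1.** *Starting from a product state or a stationary state, $\langle(\sqrt{\hat{\mathcal N}}-\bar R)_+^2\rangle\le\frac12$ at all times.*

*Proof.* Let $\mathcal M_l=\langle\hat{\mathcal N}(\hat{\mathcal N}-1)\cdots(\hat{\mathcal N}-l+1)\rangle$. Only the losses and the probe change $\hat{\mathcal N}$. Applying Cauchy–Schwarz to the probe term gives

$$\dot{\mathcal M}_l\le-2\mu l\,\mathcal M_l+2l|\eta|\sqrt{\mathcal M_l\mathcal M_{l-1}}.$$

For a stationary state this implies $\mathcal M_l\le\bar R^{2l}$. A product state obeys that bound initially, and hence always, by induction on $l$.

Thus $\langle(1+x)^{\hat{\mathcal N}}\rangle\le e^{x\bar R^2}$ for $x\ge0$. For $y\ge\bar R$, Markov's inequality with $1+x=y^2/\bar R^2$ gives

$$\Pr\big(\sqrt{\hat{\mathcal N}}\ge y\big)\le e^{y^2-\bar R^2-2y^2\ln(y/\bar R)}\le e^{-2(y-\bar R)^2}.$$

Integrating this tail proves the claim. ∎

The same moment bounds give existence of a stationary state, as a limit point of time averages.

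### 2.1. Cavity field localization

Unconditional fluctuations can be large, for example under bistability. We therefore imagine that all light leaving the cavity modes is detected by heterodyning, which leaves Eq. (1) unchanged on average. Localization by measurement is a familiar mechanism [11] and underlies semiclassical trajectory methods [12]. Here it yields a bound for all times.

The conditional state obeys the standard equation [13]

$$d\rho_c=\mathcal L\rho_c\,dt+\sum_m\sqrt{2\kappa_m}\,\big(b_m\rho_c\,d\bar Z_m+\mathrm{h.c.}\big),\qquad b=a-\alpha,\quad\alpha=\langle a\rangle_c .$$

The $Z_m$ are independent complex Wiener processes with $|dZ_m|^2=dt$, and $\mathbb E$ denotes their average. The moment bounds above ensure that the stochastic integrals below have zero mean.

Let $r_j(t)$ solve the atomic equations in (2) with this random field, starting from the initial atomic expectation values. Then

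$$d\alpha=(-\Gamma\alpha+\eta-g^Ts-\langle f\rangle_c)\,dt+\text{martingale},\qquad f=g^T(\sigma-s). \tag{4}$$

With $v=\sum_m\langle b_m^\dagger b_m\rangle_c$, the quadratic variation of the martingale grows at the rate

$$q=\sum_{l,m}2\kappa_m\big(|\langle b_lb_m\rangle_c|^2+|\langle b_m^\dagger b_l\rangle_c|^2\big)\ge2\kappa v^2/M. \tag{5}$$

**Lemma 2.** *At any power and detuning there is a function $\Phi(t)$ with $\mathbb Ev\le\Phi$, $\mathbb E\langle f^\dagger f\rangle_c\le2G^2\Phi$ and*

$$\dot\Phi+\frac\gamma4\Phi+\frac12\mathbb Eq\le K_0:=4\gamma\tau+\frac{8MG^2}{\gamma}+\frac{M}{4\kappa}\Big(\frac{24G^2}{\gamma}+\frac\gamma4\Big)^2, \tag{6}$$

*where $\tau=M(1+4\Lambda/\gamma)^M$. For a product state, $\Phi(0)\le\tau$.*

*Proof.* Unequal couplings do not allow a single collective spin. We use a hierarchy of collective spins with exponential weights, in the manner of Combes and Thomas [14].

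Regard the columns of $g$ as functions of $j$. Let $\mathcal V_l\subset\mathbb R^N$ be spanned by their monomials of degrees $1$ to $l+1$. Call $\mathcal V_l\ominus\mathcal V_{l-1}$ level $l$, with $\mathcal V_{-1}=0$. Multiplication by a column of $g$ is symmetric and maps $\mathcal V_l$ into $\mathcal V_{l+1}$. It therefore changes the level by at most one, and it preserves the orthogonal complement of all levels.

Define the matrix $A$ to be $e^{-2\lambda l}$ on level $l$ and zero on that complement, with $\sinh\lambda=\gamma/(8\Lambda)$. Counting monomials for the last inequality, we have

$$0\le A\le1,\qquad gg^T\le G^2A,\qquad \mathrm{tr}A\le M(1-e^{-2\lambda})^{-M}\le\tau .$$

Let $\hat r_j$ be the spin-$\frac12$ operator corresponding to $r_j$, and put

$$u_j=\hat r_j-r_j,\qquad W=\sum_{i,j}A_{ij}\langle u_i\cdot u_j\rangle_c,\qquad\Phi=\mathbb E(W+v).$$

Then $\langle f^\dagger f\rangle_c\le2G^2W$ and $0\le W\le3N/2$. For a product state, $v(0)=0$ and $W(0)\le\frac34\mathrm{tr}A$.

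The detuning rotates all $u_j$ equally and leaves $W$ unchanged. The drift of $W$ has three other contributions.

*Spontaneous emission.* We use

$$\mathcal D^\dagger[\sigma](XY)=(\mathcal D^\dagger[\sigma]X)Y+X\,\mathcal D^\dagger[\sigma]Y+[\sigma^\dagger,X][Y,\sigma].$$

With $X=Y$ a spin component, the last term summed over components is $\frac12+\sigma^\dagger\sigma\le\frac32$. The contribution is thus at most $-2\gamma W+3\gamma\tau$.

*The mean field.* This contributes $\langle u^T[A,\mathcal J]u\rangle_c$, where $\mathcal J=\bigoplus_j\mathcal J(E_j)$. The parts of $\mathcal J$ that raise and lower the level each have norm at most $2g_0|\alpha|$. On the range of $A$, therefore,

$$\|A^{-1/2}[A,\mathcal J]A^{-1/2}\|\le8g_0|\alpha|\sinh\lambda=\gamma|\alpha|/\bar R .$$

Since $W\le\frac32\bar R^2$, the contribution is at most

$$\gamma W+\gamma(|\alpha|-\bar R)_+\sqrt{3W/2}\le\tfrac54\gamma W+\tfrac32\gamma(|\alpha|-\bar R)_+^2 .$$

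The function $(\sqrt n-\bar R)_+^2$ is convex and increasing in $n$. Jensen's inequality and Lemma 1 give $\mathbb E(|\alpha|-\bar R)_+^2\le\frac12$.

*The fluctuating field.* This adds $Y_j=\mathcal J((gb)_j)\hat r_j$ to the derivative of $u_j$, with real and imaginary parts read as quadratures. We have

$$\sum_j\langle Y_j^2\rangle_c\le4\sum_j\Big[\langle(gb)_j^\dagger(gb)_j\rangle_c+\tfrac12\sum_mg_{jm}^2\Big]\le4G^2(v+M/2).$$

By Cauchy–Schwarz and $A^2\le A$, the contribution is at most

$$4G\sqrt{(v+M/2)W}\le\gamma W/4+16G^2(v+M/2)/\gamma .$$

Finally, Itô's rule shows that the drift of $v=\langle a^\dagger a\rangle_c-|\alpha|^2$ is at most

$$2|\langle b^\dagger f\rangle_c|-q\le\gamma W/4+8G^2v/\gamma-q .$$

Adding these estimates and using (5),

$$\dot\Phi+\frac\gamma4\Phi+\frac12\mathbb Eq\le4\gamma\tau+\frac{8MG^2}\gamma+\mathbb E\Big[\Big(\frac{24G^2}\gamma+\frac\gamma4\Big)v-\frac{\kappa v^2}M\Big].$$

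Maximizing the bracket over $v$ gives (6). ∎

No smallness assumption was needed, because the measurement term is quadratic in $v$ and the terms opposing it are linear.

**Lemma 3.** *Suppose that (2) has a fixed point $\mathbf x^*$ and a uniform time $T$ such that every solution obeys*

$$\|\mathbf x(T)-\mathbf x^*\|\le\tfrac12\|\mathbf x(0)-\mathbf x^*\|. \tag{7}$$

*Then $\mathcal E=\sum_m\langle(a_m-\alpha_m^*)^\dagger(a_m-\alpha_m^*)\rangle$ satisfies*

$$\mathcal E\le K\ \text{ in every stationary state},\qquad\mathcal E(t)\le K(1+Ne^{-t/K})\ \text{ from every product state.} \tag{8}$$

A star always marks the fixed point, and complex conjugation is written with a bar.

*Proof.* By (6), $\Phi\le5K_0/\gamma$. This holds at all times for a product state, and after a finite time for a stationary state. From then on, (6) also bounds $\int_t^{t+T}\mathbb Eq$ uniformly.

Compare the random process $\mathbf x$ with the solution $\tilde{\mathbf x}$ of (2) that agrees with it at time $t$. Equations (3) and (4) give

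$$\tfrac d{dt}\mathbb E\|\mathbf x-\tilde{\mathbf x}\|^2\le3G\,\mathbb E\|\mathbf x-\tilde{\mathbf x}\|^2+2G\Phi+\mathbb Eq. \tag{9}$$

Their root mean square distance is therefore at most a uniform $K_1$ on $[t,t+T]$.

By (7), $\varrho(t)=(\mathbb E\|\mathbf x(t)-\mathbf x^*\|^2)^{1/2}$ obeys $\varrho(t+T)\le\varrho(t)/2+K_1$. Now iterate, and use

$$\mathcal E=\mathbb Ev+\mathbb E|\alpha-\alpha^*|^2\le\Phi+\varrho^2 .$$

For a stationary state, let $t\to\infty$. For a product state, $\varrho(0)^2\le4\bar R^2\le4N\Lambda^2/G^2$, by the excitation bounds at the start of Section 3.1. ∎

## 3. Strong coupling at finite probe power

For a fixed point put $d_j=1-2n_j^*$. Equation (2) gives

$$d_j=\frac1{1+2|E_j^*|^2/(\gamma^2+\Delta^2)},\qquad s_j^*=\frac{E_j^*d_j}{\gamma-i\Delta},\qquad|s_j^*|^2=n_j^*d_j. \tag{10}$$

For one mode, define

$$h=\frac{\sum_jg_j^4}{G^4},\qquad\eta_c^2=\frac{4(\kappa+\gamma)^3}{3\sqrt3\,Gh},\qquad P=\frac{|\eta|^2}{\eta_c^2}.$$

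**Theorem 1.** *Let $0<\varepsilon<1$ and $B\ge1$. In each of the following cases, (2) has a unique fixed point and the quantum field obeys (8).*

*(a) Some fixed point has $C\max_j(\sqrt{d_j}-d_j)\le1-\varepsilon$. This holds for every geometry, power and detuning if $C\le4(1-\varepsilon)$.*

*(b) The power satisfies $36\,g_0^2G|\eta|^2\le\mu^2\sqrt{\kappa\gamma}\,G_1^2$, where $G_1=\min\{G,\max(G_{\min},|\gamma-i\Delta|)\}$.*

*(c) There is one mode, with $\omega_C=\omega_A$, $Ng_0^2\le BG^2$ and $P\le1-\varepsilon$, and $G$ exceeds a threshold $G_*(\kappa,\gamma,B,\varepsilon)$. The probe detuning is arbitrary.*

**Theorem 2.** *In case (c), fix $0<P<1$. Let $\mathcal T(\Delta)=(\kappa+\gamma)^2\langle a^\dagger a\rangle/|\eta|^2$ be the normalized stationary transmission. Let $\mathcal T_P$ be the unique solution of*

$$\mathcal T_P\Big[1+\Big(\frac{2(|\Delta|-G)}{\kappa+\gamma}+\frac{8P}{3\sqrt3}\mathcal T_P\Big)^2\Big]=1. \tag{11}$$

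*Then $\sup_\Delta|\mathcal T-\mathcal T_P|\le K/(P\sqrt N)+o(1)$, where the $o(1)$ term vanishes as $G\to\infty$, uniformly in $N$. As $N\to\infty$ and then $G\to\infty$, the highest transmission points on the two sides of resonance are separated by*

$$\Omega=2\Big(\sum_jg_j^2\Big)^{1/2}-\frac{8}{3\sqrt3}(\kappa+\gamma)P+o(1). \tag{12}$$

*The power threshold is sharp. For fixed $P>1$ and large $G$, the relaxation bound in (8) fails at some detuning, for every choice of $\alpha^*$.*

### 3.1. Reduction to a decay estimate

The classical excitation $\mathcal N=|\alpha|^2+\sum n_j$ obeys $\dot{\mathcal N}\le-2\mu\mathcal N+2|\eta|\sqrt{\mathcal N}$. It also bounds the squared distance from the ground state, because $|s_j|^2+n_j^2\le n_j$.

Choose $R$ with $|\eta|/\mu\le R\le\bar R$ and $\bar R/R$ uniformly bounded. The set $\mathcal N\le R^2$ is compact, convex and invariant. It contains a fixed point by Brouwer's theorem, and it contains all fixed points.

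Write $\mathbf x-\mathbf x^*=(\beta,w)$, $w_j=(\xi_j,\zeta_j)$, $e=g\beta$ and $D=\|\mathbf x-\mathbf x^*\|$. Then

$$D(t)\le2\bar R+(D(0)+2\bar R)e^{-\mu t}.$$

If $D(0)\ge8\bar R$, this gives (7) for all $T\ge\mu^{-1}\ln5$. Every other solution satisfies $\mathcal N\le4R^2$, and hence $D\le3R$, after a uniform time.

For these solutions, write $f_1\preceq f_2$ if

$$\int_{t_0}^{t_1}f_1\,dt\le\int_{t_0}^{t_1}f_2\,dt+K\big[D(t_0)^2+D(t_1)^2\big]$$

for all $t_1>t_0$ beyond some uniform time.

It suffices to prove $D^2\preceq0$, by an argument due to Datko [15]. Indeed, $D$ is bounded, so $I(t)=\int_t^\infty D^2$ is finite. Taking $t_1\to\infty$ along a sequence with $D(t_1)\to0$ gives $I\le KD^2=-K\dot I$. Hence $I$ decays exponentially. By (3), $D(t+1/G)^2\le\exp(2)\,GI(t)$, and $D$ grows by at most a uniform factor during the waiting time. This proves (7), and with it uniqueness of the fixed point.

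### 3.2. Arbitrary power: case (a)

We use the energy method familiar from hydrodynamic stability [16]. Equation (2) gives, without linearization,

$$\tfrac12\tfrac d{dt}|\beta|^2\le-\kappa|\beta|^2-\sum_j\mathrm{Re}(\bar e_j\xi_j),$$

$$\tfrac12\tfrac d{dt}|w_j|^2=-\gamma(|\xi_j|^2+2\zeta_j^2)+d_j\mathrm{Re}(\bar e_j\xi_j)-2\zeta_j\mathrm{Re}(\bar e_js_j^*). \tag{13}$$

Take $R=\bar R$ and $V=|\beta|^2+\sum c_j|w_j|^2$ with $c_j=d_j^{-1/2}$. These weights are uniformly bounded by (10), and

$$(c_jd_j-1)^2+2c_j^2|s_j^*|^2=2c_j(\sqrt{d_j}-d_j).$$

With $\chi^2=\sum c_j(|\xi_j|^2+2\zeta_j^2)$, Cauchy–Schwarz gives

$$\tfrac12\dot V\le-\kappa|\beta|^2+2\sqrt{(1-\varepsilon)\kappa\gamma}\,|\beta|\chi-\gamma\chi^2\le-\mu(1-\sqrt{1-\varepsilon})D^2 .$$

Thus $D^2\preceq0$. The statement about $C\le4(1-\varepsilon)$ follows from $\sqrt d-d\le\frac14$. ∎

This criterion is exact for equal couplings to one mode with $\Delta=\Theta=0$. Take $\eta$ real and put $x=\sqrt2g_0\alpha^*/\gamma$, so that $d=1/(1+x^2)$. The state equation fixes $x+2Cx/(1+x^2)$. Its remaining roots $x'$ solve

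$$x'^2-2Cdx\,x'+1+2Cd=0 .$$

They are nonreal precisely when $C(\sqrt d-d)<1$. For every $C$ and $\kappa/\gamma$, case (a) therefore covers all powers at which the state equation has a single, simple real root.

### 3.3. Arbitrary cooperativity: case (b)

At large $C$ we also use the fact that weakly excited atoms remain nearly pure. The purity deficit $\ell_j=\frac14-|r_j|^2=n_j-n_j^2-|s_j|^2\ge0$ obeys $\dot\ell_j=2\gamma(n_j^2-\ell_j)$.

Let $\delta$ denote deviation from the fixed point, and define

$$\mathcal Ff(t)=2\gamma\int_{t_0}^te^{-2\gamma(t-t')}f(t')\,dt'.$$

This filter is a contraction on $L^2(t_0,t_1)$. We have

$$\delta\ell_j=\mathcal F[\zeta_j^2-2n_j^*\zeta_j]+e^{-2\gamma(t-t_0)}\delta\ell_j(t_0),\qquad|\delta\ell_j|\le|w_j|, \tag{14}$$

$$d_j\zeta_j=-2\,\mathrm{Re}(\overline{s_j^*}\xi_j)-|w_j|^2-\delta\ell_j .$$

Suppose that $\nu=\max_jn_j^*\le\frac18$, and now choose $c_j=1/d_j$. Equation (13) gives $\frac12\dot V\le-\kappa|\beta|^2-\gamma\|w\|^2+\Upsilon$, with

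$$\Upsilon=4\sqrt\nu\sum_j|e_j|\big(2\sqrt\nu|\xi_j|+|w_j|^2+|\delta\ell_j|\big).$$

Insert (14). For terms linear in $w$, use $\|e\|\le G|\beta|$. For quadratic terms, use $|e_j|\le g_0|\beta|$ and $\|w\|\le3R$. The result is

$$\int_{t_0}^{t_1}\Upsilon\,dt\le\vartheta\,\|\beta\|_{L^2}\|w\|_{L^2}+KD(t_0)\|\beta\|_{L^2},\qquad\vartheta=12\big(\nu G+2\sqrt\nu\,g_0R\big).$$

Young's inequality yields

$$\Big(\frac{3\kappa}4-\frac{\vartheta^2}{2\gamma}\Big)|\beta|^2+\frac\gamma2\|w\|^2\preceq0. \tag{15}$$

Thus $D^2\preceq0$ whenever $\nu\le\frac18$ and $\vartheta^2\le\kappa\gamma$.

To bound $\nu$, put $x_0=g_0^2|\alpha^*|^2/(\gamma^2+\Delta^2)$. Equation (10) gives

$$\nu\le\frac{x_0}{1+2x_0},\qquad R^2\ge\sum_jn_j^*\ge\frac{G_{\min}^2}{g_0^2}\frac{x_0}{1+2x_0}.$$

Together with $|\alpha^*|\le R$, these imply

$$\nu\le g_0^2R^2/G_1^2,\qquad\vartheta\le36g_0^2R^2G/G_1^2. \tag{16}$$

If $G^2<\kappa\gamma$, case (a) applies. Otherwise take the largest $R\le\bar R$ with $36g_0^2R^2G\le\sqrt{\kappa\gamma}\,G_1^2$. The hypothesis gives $R\ge|\eta|/\mu$, and $G_1\ge\min(G,\gamma)$ bounds $\bar R/R$. Both conditions on $\nu$ and $\vartheta$ then hold. ∎

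### 3.4. Up to the critical power: case (c)

Here the constants in $O(\cdot)$ depend only on $\kappa,\gamma,B,\varepsilon$, whereas $K$ may also depend on $G$. By phase rotation and conjugation we may assume $\eta\ge0$ and $\Delta\le0$.

Take $R=\eta_c/\mu$. Since $1\le Nh\le B$, we have $g_0^2R^2=O(G)$, and we may enlarge $\Lambda$ so that $R\le\bar R$. Equation (16) gives $\nu=O(1/G)$ and $\vartheta=O(1)$.

Introduce

$$\hat g=g/G,\quad S=\hat g\cdot s,\quad y_\pm=\frac{\alpha\pm iS}{\sqrt2R},\quad p=\frac{s-S\hat g}{R},\quad X=G\sum_j\hat g_j^2n_j .$$

The $y_\pm$ are the normal modes, and $p$ is the dark polarization. When $\mathcal N\le4R^2$, all of $y_\pm,p,X$ are $O(1)$. With $k=(\kappa+\gamma)/2$, $k'=(\kappa-\gamma)/2$ and $F=\eta/(\sqrt2R)$,

$$\dot y_\pm=[i(\Delta\pm G)-k]y_\pm-k'y_\mp+F\mp iX(y_++y_-). \tag{17}$$

*Away from the peak.* If $|\Delta+G|\ge L$ and $G\ge L$, then $y_\pm^*=O(1/L)$. Since $S^*=(G-2X^*)\alpha^*/(\gamma-i\Delta)$, we obtain $\nu\le x_0=O(1/(GL^2))$ and $\vartheta=O(1/L)$. Fix $L$ so large that (15) proves $D^2\preceq0$. From now on, $|\Delta+G|\le L$.

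*Only one normal mode is appreciably excited.* Put

$$\Xi=\mathcal N/R^2-|y_+|^2+|y_-|^2=\Xi_0+2|y_-|^2,\qquad\Xi_0=\|p\|^2+R^{-2}\sum_j(n_j^2+\ell_j).$$

The nonlinear terms cancel in its derivative:

$$\dot\Xi=-2\gamma\Xi_0-4k|y_-|^2+4\,\mathrm{Re}J,\qquad J=(F-k'\bar y_+)y_- .$$

By (17), $\dot J=-2iGJ+O(1)$. Hence $\tilde\Xi=\Xi+2\,\mathrm{Im}J/G$ obeys $\frac d{dt}\tilde\Xi\le-2\mu\tilde\Xi+O(1/G)$. After a time $O(\ln G)$, and also at the fixed point, it follows that

$$\Xi=O(1/G),\qquad|y_-|+\|p\|+\|n\|/R=O(G^{-1/2}). \tag{18}$$

*Equations for the deviations.* Measure $D$ in units of $R$, also in the definition of $\preceq$. Call a term *negligible* if its $L^2(t_0,t_1)$ norm is at most $O(G^{-1/2})\|D\|_{L^2}+KD(t_0)$. Write $\simeq$ for equality up to such terms. The product of a negligible term and an $O(D)$ term is $\preceq O(G^{-1/2})D^2$.

Using $n_j=|s_j|^2+n_j^2+\ell_j$, we have

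$$X=U|y_+-y_-|^2+\mathrm{Re}[(\bar y_+-\bar y_-)\,\mathbf c\cdot p]+GR^2\sum_j\hat g_j^2|p_j|^2+Q,$$

where

$$U=GhR^2/2,\qquad\mathbf c_j=i\sqrt2GR^2\hat g_j^3,\qquad Q=G\sum_j\hat g_j^2(n_j^2+\ell_j).$$

Here $U$ depends only on $\kappa$ and $\gamma$, while $\|\mathbf c\|$ and $GR^2\hat g_j^2$ are $O(1)$. By (18), $Q=O(1/G)$, and

$$\Big|G\sum_j\hat g_j^2\,\delta(n_j^2)\Big|\le\frac{g_0^2}G(\|n\|+\|n^*\|)\|\zeta\|=O(G^{-1/2})D .$$

Equation (14) then shows that $\delta Q$ is negligible.

Write $y=y_+^*$, $z=\delta y_+$ and $z_-=\delta y_-$. Subtracting the fixed point and using (18) gives

$$\dot z\simeq[i(\Delta+G)-k]z-k'z_--i\Psi,\qquad\dot z_-\simeq[i(\Delta-G)-k]z_--k'z+i\Psi, \tag{19}$$

$$\Psi=U(|y_+|^2y_+-|y|^2y)-Uy^2\bar z_-+y\,\mathrm{Re}(\bar y\,\mathbf c\cdot\delta p).$$

*Rapid oscillations.* Pointwise in time, $|\delta X|\le G\sqrt h\|\zeta\|=O(\sqrt G)D$. Moreover,

$$\dot\xi_j=-(\gamma-i\Delta)\xi_j+g_j\beta-2g_j\beta n_j^*+2g_j\alpha\zeta_j ,$$

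and the term $g_j\beta$ has no dark component. Therefore

$$\dot z,\qquad\dot z_-+2iGz_-,\qquad\delta\dot p+iG\,\delta p\qquad\text{are all }O(\sqrt G)D .$$

Suppose a function $\psi=O(D^2)$ obeys $\dot\psi=i\omega\psi+O(\sqrt G)D^2$ with $|\omega|\ge G$. Integration then gives $\mathrm{Re}\,\psi\preceq O(G^{-1/2})D^2$. This applies to the following terms and their conjugates, with bounded constant coefficients:

- $z_-$ or $\mathbf c\cdot\delta p$, times a polynomial in $z,\bar z$ without constant term;
- $z_-^2$, $z_-\,\mathbf c\cdot\delta p$ and $\bar z_-\,\mathbf c\cdot\delta p$.

Every term of $\bar z_-(-k'z+i\Psi)$ is of this form. Differentiating $|z_-|^2$ in (19) thus gives

$$|z_-|^2\preceq O(G^{-1/2})D^2. \tag{20}$$

*The resonant mode.* Rotate the phase of $y_+$ so that $y\ge0$. Put $m=|y+z|^2-y^2$ and $\theta=Uy^2-\Delta-G$. Without the terms in $z_-$ and $\delta p$, the first equation of (19) is the Kerr equation

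$$\dot z=-(k+i\theta)z-iUm(y+z).$$

Along it, $V_1=|z|^2+cm^2$ obeys exactly

$$\tfrac12\dot V_1=-k|z|^2-2kcm^2+my\big[2ck\,\mathrm{Re}z+(2c\theta-U)\,\mathrm{Im}z\big].$$

This quadratic form in $(z,m)$ is negative definite if $y^2[4c^2k^2+(2c\theta-U)^2]<8k^2c$. Such a $c>0$ exists when

$$U^2y^4-4\theta Uy^2-4k^2<0. \tag{21}$$

To verify (21), consider the cubic $\mathcal I(x)=x[k^2+(Ux-\Delta-G)^2]$. At a positive critical point, with $\varphi=Ux-\Delta-G$,

$$U\mathcal I=\frac{(k^2+\varphi^2)^2}{2|\varphi|}\ge\frac{8k^3}{3\sqrt3}. \tag{22}$$

On the other hand, (17) and (18) give

$$U\mathcal I(y^2)=UF^2+O(G^{-1/2})=P\frac{8k^3}{3\sqrt3}+O(G^{-1/2})\le\Big(1-\frac\varepsilon2\Big)\frac{8k^3}{3\sqrt3} \tag{23}$$

for large $G$. Hence $\mathcal I(x)=\mathcal I(y^2)$ has a single, simple real root. The quadratic $[\mathcal I(y^2+m)-\mathcal I(y^2)]/m$ therefore has negative discriminant. That discriminant is $U^2$ times the left side of (21).

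The pairs $(y,\Delta+G)$ that satisfy the final bound in (23) and $|\Delta+G|\le L$ form a compact set. We can therefore choose $c=O(1)$, with a definiteness margin independent of $G$. The omitted terms of (19) add only negligible or rapidly oscillating contributions to $\dot V_1$. Consequently

$$|z|^2\preceq O(G^{-1/2})D^2. \tag{24}$$

Finally, combine (15), (20) and (24):

$$D^2\preceq O(1)|\beta|^2/R^2\le O(1)(|z|^2+|z_-|^2)\preceq O(G^{-1/2})D^2 .$$

For large $G$ this gives $D^2\preceq0$, which completes the proof of Theorem 1. ∎

### 3.5. The transmission doublet

We now prove Theorem 2. By (10), the classical photon number $\bar n=|\alpha^*|^2$ solves

$$|\eta|^2=\bar n\,\Big|\kappa-i\Delta+\frac{\sum_jg_j^2d_j}{\gamma-i\Delta}\Big|^2 .$$

For $\big||\Delta|-G\big|\le L$ and $\bar n=O(R^2)$, we have $\sum g_j^2d_j=G^2(1-2h\bar n)+O_L(1)$. Thus

$$|\eta|^2=\bar n\big[(\kappa+\gamma)^2+4(|\Delta|-G+Gh\bar n)^2\big]\big(1+O_L(1/G)\big), \tag{25}$$

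which is (11) up to the last factor.

For $P<1$, the root of (11) is unique and simple by (22). The classical transmission therefore converges to it uniformly in this window. Outside the window both functions are $O(L^{-2})$, by (17) and (11), and $L$ is arbitrary.

Theorem 1 gives $|\sqrt{\langle a^\dagger a\rangle}-\sqrt{\bar n}|\le\sqrt K$, and $h\le B/N$ gives $\eta_c^2\ge N/K$. This proves the stated error bound. On each side of resonance, $\mathcal T_P$ has its unique maximum $1$ where the inner parenthesis in (11) vanishes. This gives (12).

For $P>1$, the minimum in (22) is exceeded and (11) has three simple positive roots at some detuning. The corresponding sign changes persist in (25) for large $G$. There are then two fixed points whose fields differ by at least $c_0\sqrt N$, with $c_0>0$ independent of $N$.

Start the quantum system in the product state of each. By (9), at a fixed time $t$ each mean field remains within an $N$-independent distance of its initial value. If the relaxation bound in (8) held for both, letting $N\to\infty$ would give $c_0\le2\sqrt K\,e^{-t/(2K)}$ for every $t$. This is impossible. ∎

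## 4. Conclusion

We have derived the $\sqrt N$ splitting, its power shift and the whole line shape from the quantum master equation, with no truncation of the excitation number and no factorization assumption. The field stays within $O(1)$ photons of a coherent state while holding $O(N)$ photons. For one mode the admissible power is optimal, asymptotically for the doublet and exactly on resonance with equal couplings. The multimode condition (b) is sufficient, and we do not claim that it is optimal.

For orientation, take $(g,\kappa,\gamma,G)=2\pi\times(0.12,0.8,2.6,27.8)$ MHz from Ref. [2]. A broad cloud in a Gaussian standing wave has $G^2h=3g^2/8$. The critical power then corresponds to about $1.3\times10^4$ photons at the transmission peak. This is a value of the asymptotic formula, since our constants are too large to give useful error bars for that experiment. Atomic motion and magnetic sublevels lie outside the model.
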